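# Reverse and forward: a short proof of the capacity region of the binary compound MAC with a relay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gündüz, Simeone, Goldsmith, Poor and Shamai determined the capacity region of a binary network in which two sources multicast to two receivers with the help of a relay. We give a short proof whose only external input is the weak law of large numbers. All three transmitters use the same linear code, and the relay forwards the string it decodes *written backwards*. The reversal puts the two packets that a receiver does not yet know in disjoint positions, so no multiple-access decoding is needed. The converse is one counting inequality.

## 1. The theorem

All signals are binary and are added modulo 2. Sources 1 and 2 send $X_1$ and $X_2$, and the relay sends $X_3$. Receiver 1, receiver 2 and the relay, which we call listeners 1, 2 and 3, observe

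$$
Y_1=X_1+X_3+Z_1,\qquad Y_2=X_2+X_3+Z_2,\qquad Y_3=X_1+X_2+Z_3 .
$$

The noise sequence $Z_j$ is i.i.d. Bernoulli$(\varepsilon_j)$, with $\varepsilon_j\in[0,1]$. The messages $W_1,W_2$ are uniform on sets of sizes $M_1,M_2$. The two messages and the three noise sequences are mutually independent.

In a code of length $N$, source $j$ sends $X_j=f_j(W_j)\in\mathbb F_2^N$. The relay sends $X_3=g(Y_3)$, where the $i$-th bit of $g(Y_3)$ depends only on the first $i-1$ bits of $Y_3$. Each receiver estimates $(W_1,W_2)$ from its own observation, and the code *succeeds* if both are right.

A pair $(R_1,R_2)$ is *achievable* if there are codes with $M_j=\lceil 2^{NR_j}\rceil$ whose success probability tends to 1 as $N\to\infty$. The capacity region is the closure of the set of achievable pairs. Let $h_j$ be the binary entropy of $\varepsilon_j$ in bits, and put $c_j=1-h_j$.

**Theorem** ([1, Proposition V.1]). *The capacity region consists of the pairs $R_1,R_2\ge0$ with*

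$$
R_1\le c_3,\qquad R_2\le c_3,\qquad R_1+R_2\le\min(c_1,c_2). \tag{1}
$$

*It is achieved by binary linear codes.*

This is the main capacity theorem of [1] for the network that paper studies, the compound multiple access channel (MAC) with a relay. The paper also treats relays that are given the messages in advance, and gives bounds for general and Gaussian channels. Those results are not our subject. Numbering and descriptions of [1] refer to its arXiv version.

## 2. Previous work and what is new

**The known proof.** In [1, Appendix F], the sources share a random generator matrix and the shorter packet is padded with zeros. The relay decodes the sum of the packets and re-encodes it with a second, independent matrix. After cancelling what it already knows, each receiver faces a two-user MAC. The proof then quotes two coding theorems: random linear codes achieve the capacity of the binary symmetric channel, and they achieve the capacity region of the binary additive MAC. The converse specializes a single-letter outer bound with two auxiliary variables and a time-sharing variable [1, Proposition IV.3 and Appendix E].

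I know of no later paper giving a simpler proof of this theorem, but general results offer other routes.

- The converse can be obtained from the cut-set bound [2, Theorem 15.10.1]. Fong and Tan [3] proved a strong-converse form of that bound.
- For achievability, one can remove the noise with linear codes, as in the work of Nazer and Gastpar [4]. One can then invoke the multi-source multicast theorem for linear deterministic networks [5, 6].

Both routes rest on general network theorems. There are also capacity results for related finite-field networks: single-source networks with orthogonal outgoing links [7], and multiway relay channels without direct links [8]. Neither class contains the network above.

**What is new.** The contribution is the proof, and in particular the relay rule behind identity (2) below. One fixed reversal of coordinates serves both receivers at every rate pair. This removes the second code and the multiple-access step altogether.

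| | Proof in [1] | This proof |
|---|---|---|
| Generator matrices | Two, independent | One |
| Decoding at the receivers | Two-user MAC decoding | The same single-user rule as at the relay |
| Separating the two packets | Quoted MAC coding theorem | They occupy disjoint positions |
| Removing the noise | Two quoted coding theorems | One union bound, (4) |
| Converse | Fano's inequality, auxiliary variables, single-letterization | One counting inequality, (5) |

The proof also gives vanishing *maximal* error probability inside the region, and success probability tending to *zero* outside it. In view of [3], I do not claim the strong converse as a new result. Section 5 removes the assumption, made in [1] for this theorem, that the relay has no message of its own.

**Borrowed ideas.** Random linear codes are due to Elias [9]. Using a common linear code to decode a sum goes back to Körner and Marton [10] and, for channels, to Nazer and Gastpar [4]. Forwarding with a delay of one block is from Cover and El Gamal [11]. Zero padding and cancellation of the previous packet are used in [1], which credits the padding to Nam, Chung and Lee. Relays that permute bits appear in work on deterministic two-way networks [12], and dividing one linear code between the users of an additive channel is a familiar device. Inequality (5) is the classical strong converse for the binary symmetric channel (cf. [13]), and we apply it across the usual cuts. Everything we use is proved below.

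## 3. Achievability

### Step 1. The network without noise

Fix packet lengths $k_1,k_2\ge 0$ and put $k=k_1+k_2$. Let $V_j\subseteq\mathbb F_2^k$ be the space of strings that vanish outside their first $k_j$ positions. Let $\rho$ be reversal:

$$
\rho(v_1,\dots,v_k)=(v_k,\dots,v_1).
$$

Source 1 has packets $a_1,\dots,a_B\in V_1$ and source 2 has packets $b_1,\dots,b_B\in V_2$. Put $a_t=b_t=0$ for $t=0$ and $t=B+1$. The protocol has rounds $t=1,\dots,B+1$.

> In round $t$ the sources send $a_t$ and $b_t$. The relay sends the reversal of what it heard in the previous round (zero in round 1).

So in round $t$ the relay hears $a_t+b_t$, and receiver 1 hears $u_t=a_t+\rho(a_{t-1}+b_{t-1})$. If receiver 1 knows $a_{t-1}$, it can compute

$$
u_t+\rho a_{t-1}\;=\;\underbrace{a_t}_{\text{first }k_1\text{ positions}}\;+\;\underbrace{\rho\, b_{t-1}}_{\text{last }k_2\text{ positions}} . \tag{2}
$$

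The two terms do not overlap, so it reads off both $a_t$ and $b_{t-1}$. Starting from $a_0=0$, it learns every packet of both sources. The same argument applies to receiver 2, with the sources exchanged.

### Step 2. One matrix removes the noise

Let $p_j$ be the distribution of $n$ consecutive bits of $Z_j$. For $\delta>0$, define the typical set

$$
T_j=\{z\in\mathbb F_2^n:\ 2^{-n(h_j+\delta)}\le p_j(z)\le 2^{-n(h_j-\delta)}\}.
$$

Then

$$
p_j(T_j^c)\to0\quad(n\to\infty),\qquad |T_j|\le 2^{n(h_j+\delta)}. \tag{3}
$$

The first statement is the weak law of large numbers for $-\log_2p_j(Z_j)$, which is a sum of $n$ i.i.d. terms of mean $h_j$. The second holds because $p_j(T_j)\le1$.

If some $c_j$ is zero, region (1) is the single point $(0,0)$, which is trivially achievable. Otherwise it suffices, by closure, to treat pairs that satisfy (1) strictly. Fix such a pair and a number $B$, and let $k_j=\lceil nR_j\rceil$.

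In Step 1, listener $j$ always hears an element of the subspace $E_j$, where

$$
E_1=E_2=\mathbb F_2^k,\qquad E_3=V_1+V_2 .
$$

The first two have dimension $k_1+k_2$, and the third has dimension $\max(k_1,k_2)$. Since (1) is strict, we can fix $\delta>0$ so that $|E_j|\le 2^{n(c_j-2\delta)}$ for $j=1,2,3$ and all large $n$.

Choose a uniformly random binary $n\times k$ matrix $G$, independently of the noise. Run the protocol of Step 1 with $n$ channel uses per round, as follows.

- To send a string $v$, a node transmits $Gv$.
- On observing $y$, listener $j$ takes as the string it heard the unique $v\in E_j$ with $y+Gv\in T_j$. If there is no unique such $v$, it takes $0$.

The relay uses only the previous round, so it is causal.

Call a noise block $z$ *good for $j$* if $z\in T_j$ and $z+Ge\notin T_j$ for every nonzero $e\in E_j$. If $z$ is good, listener $j$ decodes $Gv+z$ to $v$ for every $v\in E_j$. For each $e\ne0$ the vector $Ge$ is uniform on $\mathbb F_2^n$. Hence, over $G$ and $z\sim p_j$, the union bound and (3) give

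$$
\Pr[z\text{ is not good for }j]\le p_j(T_j^c)+|E_j|\,|T_j|\,2^{-n}\le p_j(T_j^c)+2^{-n\delta}\longrightarrow0. \tag{4}
$$

There are only $3(B+1)$ noise blocks, so all of them are good with probability tending to 1. By averaging, this remains true for some fixed choice of $G$ for each $n$.

Suppose all the noise blocks are good. Since $Gv+Gv'=G(v+v')$, induction on the round shows that every listener decodes exactly the string it hears in Step 1. Both receivers therefore recover all packets, whatever the messages are.

Source $j$ has delivered $Bk_j$ bits in $(B+1)n$ channel uses. For a general length $N$, take $n=\lfloor N/(B+1)\rfloor$, leave the remaining channel uses idle, and discard any surplus messages. This shows that $\lambda(R_1,R_2)$ is achievable whenever $0\le\lambda<B/(B+1)$. As $B$ is arbitrary, $(R_1,R_2)$ lies in the capacity region. ∎

## 4. Converse

Use the sets $T_j$ with $n=N$ and any $\delta>0$. Let $W$ be uniform on $M$ values and independent of $Z_j$. We claim that for any encoder $x$ and decoder $d$,

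$$
\Pr\big[d(x(W)+Z_j)=W\big]\le p_j(T_j^c)+\frac{2^{N(c_j+\delta)}}{M}. \tag{5}
$$

Indeed, a pair $(w,z)$ that is decoded correctly is determined by the output $y=x(w)+z$, because $w=d(y)$ and $z=y+x(w)$. So there are at most $2^N$ such pairs. Each one with $z\in T_j$ has probability at most $2^{-N(h_j-\delta)}/M$. This proves (5).

Now take any code for the network.

**The sum rate.** Condition on $Z_3=z_3$. Then $X_3=g(f_1(W_1)+f_2(W_2)+z_3)$ is a function of $W=(W_1,W_2)$. So for $j=1,2$, receiver $j$ observes a function of $W$ plus $Z_j$. Thus (5), with $M=M_1M_2$, bounds the conditional success probability.

**The individual rates.** Condition on $W_2=w_2$ and $Z_2=z_2$. Then $Y_3$ is a function of $W_1$ plus $Z_3$. Also $Y_2=f_2(w_2)+g(Y_3)+z_2$, so receiver 2's estimate of $W_1$ is a function of $Y_3$. Thus (5), with $j=3$ and $M=M_1$, bounds the conditional success probability. By symmetry, the same bound holds with $M=M_2$.

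In each case the variables we conditioned on are independent of the message and noise to which (5) is applied. The bound does not depend on their values, so it also holds unconditionally.

If $(R_1,R_2)$ violates one of the inequalities in (1), let $2\delta$ be the amount of the violation. The corresponding bound on the success probability is then at most $p_j(T_j^c)+2^{-N\delta}$, which tends to 0. Since region (1) is closed, the theorem follows. ∎

## 5. A relay with its own message

The general model of [1] lets the relay multicast an independent message $W_3$ of rate $R_3$, so that $X_3=g(W_3,Y_3)$. The binary theorem there assumes $R_3=0$. Our proof covers the general case with little change.

**Corollary.** *With a relay message, the capacity region consists of the nonnegative triples with*

$$
R_1\le c_3,\qquad R_2\le c_3,\qquad R_1+R_2+R_3\le\min(c_1,c_2).
$$

*Proof.* Append $k_3=\lceil nR_3\rceil$ further positions to every string. The sources put zeros there, and the relay puts a fresh packet of its own there in each of the first $B$ rounds. The receivers read these packets directly, and Step 1 runs unchanged on the first $k_1+k_2$ positions. Now $E_1$ and $E_2$ have dimension $k_1+k_2+k_3$, while $E_3$ still has dimension $\max(k_1,k_2)$. So Step 2 applies when all $c_j$ are positive.

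If $\min(c_1,c_2)=0$, the region is the origin. If only $c_3$ is zero, take $k_1=k_2=0$. The relay then has nothing to decode, and Step 2 is needed only for $j=1,2$.

For the converse, take $W=(W_1,W_2,W_3)$ in the sum-rate argument, and condition also on $W_3$ in the individual-rate argument. ∎
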